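\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Po}{\mathcal P}
\newcommand{\In}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Ehrhart Polynomials of Polymatroids by Inclusion--Exclusion]
{Ehrhart Polynomials of Matroids and Polymatroids by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Loera, Haws, and K\"oppe showed that, once the rank is fixed, the Ehrhart
polynomial of a matroid polytope, an independence matroid polytope, or an
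integral polymatroid can be found in polynomial time. We give a short
elementary proof. It consists of one application of inclusion--exclusion and
one uncrossing inequality, which together yield a recursion over the flats.
For matroids of arbitrary rank, a variant of the recursion runs in time
polynomial in the length of the list of bases.
\end{abstract}

\maketitle

\section{Introduction}

Let $E=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. We write $A+i$ and $A-i$ for
$A\cup\{i\}$ and $A\setminus\{i\}$, and $\x(A)$ for $\sum_{i\in A}x_i$. An
\emph{integral polymatroid rank function} is a non-decreasing function
$\psi\colon 2^E\to\N$ with $\psi(\emptyset)=0$ that is \emph{submodular}:
$\psi(X\cup Y)+\psi(X\cap Y)\le\psi(X)+\psi(Y)$ for all $X,Y\subseteq E$. Its
\emph{polymatroid} is
\[
  \Po(\psi):=\{\,\x\in\R^E \mid \x\ge\mathbf 0,\
  \x(A)\le\psi(A)\text{ for all }A\subseteq E\,\}.
\]
The rank function $\varphi$ of a matroid $M$ on $E$ is the basic example. The
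incidence vectors of the bases of $M$ have as their convex hull the
\emph{matroid polytope} $\Po(M)$; those of the independent sets give the
\emph{independence matroid polytope} $\Po^\In(M)$.

Two classical results set up the problem. By Edmonds \cite{Edm}, the vertices
of $\Po(\psi)$ are integral, $\Po^\In(M)=\Po(\varphi)$, and $\Po(M)$ is the
face of $\Po(\varphi)$ on which $\x(E)=\varphi(E)$. By Ehrhart's theorem (see
\cite{BR}), if $\Po\subseteq\R^n$ is a polytope with integral vertices, then
$i(\Po,k):=\#(k\Po\cap\Z^n)$ is given, for integers $k\ge1$, by a polynomial of
degree $\dim\Po$. The leading coefficient of this \emph{Ehrhart polynomial} is
the volume of $\Po$ relative to the lattice in its affine hull. Our purpose is
to give a simple proof of the following theorem.

\begin{theorem}[De Loera, Haws, and K\"oppe \cite{DHK,Haw09}]\label{thm:main}
Fix an integer $r$. Given $n$ and an evaluation oracle for the rank function,
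one can compute in time polynomial in $n$ the Ehrhart polynomial, and hence the
volume, of
\begin{enumerate}[\rm(a)]
\item $\Po(M)$ and $\Po^\In(M)$, for any matroid $M$ on $E$ of rank at most $r$;
\item $\Po(\psi)$, for any integral polymatroid rank function $\psi$ on $E$ with
  values at most $r$.
\end{enumerate}
\end{theorem}

For general polytopes of varying dimension, already the volume is $\#P$-hard to
compute \cite{DyF}. The original proof of Theorem~\ref{thm:main}
\cite[Chapter~2]{Haw09} starts from a description of the edges of the polytope.
It builds unimodular triangulations of the tangent cones by linear programming
and bounds their size. It then makes the cones half-open, adds their rational
generating functions by the Brion--Lawrence theorem, and removes the singularity
at $(1,\dots,1)$ by evaluating Todd polynomials.

For $\Po(M)$, the theory of valuations of Derksen and Fink \cite{DeF} offers a
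second route. One expands $M$ as a signed sum of Schubert matroids, indexed by
chains of cyclic flats \cite{Ham,Fer}, and then treats the Schubert matroids
separately \cite{FL}. See \cite{Ash} for volumes, \cite{Ebe26} for general
valuative invariants, and \cite{Pan} for a recursive evaluation of the expansion
in the case of Speyer's polynomial. This route needs both a decomposition
theorem and a count for the pieces.

Our proof, given in Section~\ref{sec:compute}, works directly with the
inequalities that define $\Po(\psi)$. It decomposes no polytope and quotes
nothing beyond the two classical results above. We apply inclusion--exclusion to
the minimal sets whose inequalities a point violates, and we sort the terms by
the flat that these sets span. For each flat this gives one equation in two new
power series. The two series have no degree in common, so the equation
determines both.

The ingredients have precedents. The closest work we know is that of Li and Shao
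\cite[Section~3.1]{LS} on Ehrhart positivity of polypositroids. They also grade
lattice points by coordinate sum, truncate an inclusion--exclusion formula, and
uncross minimal violated intervals; Lemma~\ref{lem:union} is the analogue of
their lemma for arbitrary subsets. Their recursion runs over partitions into
intervals and uses the interval description of polypositroids. Separating two
unknowns by degree in a sum over cyclic flats is the device by which Eberhardt
\cite{Ebe14} computes the Tutte polynomial. What we add is the recursion over
the flats of an arbitrary polymatroid (Theorem~\ref{thm:rec}) and its use for
Theorem~\ref{thm:main}. We do not recover the multivariate generating function
that the original proof constructs along the way.

Haws \cite{Haw11} records the question whether, for varying rank, the Ehrhart
polynomial can be computed in time polynomial in the number of bases. In
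Section~\ref{sec:varying} we answer it by combining a small change in the
recursion with a result of Mayhew \cite{May}.

\begin{theorem}\label{thm:bases}
Given the list of the $b$ bases of a matroid $M$ on $E$, of any rank, one can
compute the Ehrhart polynomials of $\Po(M)$ and $\Po^\In(M)$ in time polynomial
in $n$ and $b$.
\end{theorem}

\section{Computing Ehrhart Polynomials from the Flats}\label{sec:compute}

Throughout, $\psi$ is an integral polymatroid rank function; for a matroid we
take $\psi=\varphi$. If $\psi(\{i\})=0$, then $x_i=0$ on $\Po(\psi)$, and
deleting $i$ changes none of our lattice point counts. We therefore assume that
$\psi(\{i\})>0$ for all $i\in E$.

\subsection{Preliminaries on Flats}

A set $G\subseteq E$ is a \emph{flat} if every proper superset of $G$ has larger
rank. In particular, $\emptyset$ and $E$ are flats. The \emph{closure} of
$A\subseteq E$ is $\cl(A):=\{\,i\in E\mid\psi(A+i)=\psi(A)\,\}$. The following
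facts are standard.

\begin{lemma}\label{lem:flats}\mbox{}
\begin{enumerate}[\rm(a)]
\item The set $\cl(A)$ has rank $\psi(A)$ and is the smallest flat containing $A$.
\item If $\psi(E)\le r$, then every flat is the closure of a set of at most $r$
  elements. In particular, there are at most $(n+1)^r$ flats.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X,Y\supseteq A$ and $\psi(X)=\psi(A)$, then
\[
  \psi(X\cup Y)\le\psi(X)+\psi(Y)-\psi(X\cap Y)\le\psi(Y).
\]
So the supersets of $A$ of rank $\psi(A)$ are closed under union. The largest of
them is $\cl(A)$, which is therefore a flat. If $Y$ is any flat containing $A$,
the same inequality with $X=\cl(A)$ forces $\cl(A)\subseteq Y$.

(b) Given a flat $G$, start from $B=\emptyset$ and add an element of
$G\setminus\cl(B)$ to $B$ as long as there is one. Each step raises $\psi(B)$ by
at least $1$, so we stop within $r$ steps. Then $\cl(B)=G$ by~(a).
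\end{proof}

\subsection{On the Violated Sets of a Lattice Point}

Fix an integer $k\ge1$. Let $G\subseteq E$ and $\x\in\N^G$. We say that a set
$A\subseteq G$ is \emph{violated} by $\x$ if $\x(A)>k\psi(A)$, and we denote by
$\V(\x)$ the family of inclusion-minimal violated sets. Whether $A$ belongs to
$\V(\x)$ depends only on the coordinates of $\x$ in $A$.

\begin{lemma}\label{lem:union}
The union of any nonempty subfamily of $\V(\x)$ is violated by $\x$.
\end{lemma}

\begin{proof}
By induction it suffices to show that $U\cup C$ is violated whenever $U$ is
violated and $C\in\V(\x)$. This is clear if $C\subseteq U$. Otherwise $U\cap C$
is a proper subset of $C$, so it is not violated, and
\[
  \x(U\cup C)=\x(U)+\x(C)-\x(U\cap C)
  >k\bigl(\psi(U)+\psi(C)-\psi(U\cap C)\bigr)\ge k\psi(U\cup C).\qedhere
\]
\end{proof}

\subsection{The construction of a univariate generating function}

For each flat $G$ we define two formal power series in one variable $z$:
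\begin{equation}\label{eq:def}
  g_G:=\sum_{\substack{\x\in\N^G\\ \V(\x)=\emptyset}}z^{\x(G)},
  \qquad\qquad
  c_G:=\sum_{\x\in\N^G}\
       \sum_{\substack{\cS\subseteq\V(\x)\\ \cl(\bigcup\cS)=G}}
       (-1)^{|\cS|}\,z^{\x(G)}.
\end{equation}
Each degree receives finitely many terms, and $g_\emptyset=c_\emptyset=1$. The
vectors counted by $g_E$ are exactly the lattice points of $k\Po(\psi)$. Hence
$g_E$ is a polynomial, and
\begin{equation}\label{eq:count}
  i(\Po(\psi),k)=g_E(1),\qquad
  i(\Po(M),k)=\text{the coefficient of $z^{k\varphi(E)}$ in $g_E$},
\end{equation}
where $\psi=\varphi$ in the second formula. For a power series $R$, let
$[R]_{\le d}$ and $[R]_{>d}$ be its parts of degree at most $d$ and of degree
greater than $d$.

\begin{theorem}[Recursion over the flats]\label{thm:rec}
Let $G$ be a nonempty flat, and put
\begin{equation}\label{eq:R}
  R_G:=\sum_{\text{flats }F\subsetneq G}\frac{c_F}{(1-z)^{|G\setminus F|}}.
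\end{equation}
Then
\begin{equation}\label{eq:split}
  g_G=[R_G]_{\le k\psi(G)}\qquad\text{and}\qquad c_G=-[R_G]_{>k\psi(G)}.
\end{equation}
\end{theorem}

\begin{proof}
The sum $\sum_{\cS\subseteq\V(\x)}(-1)^{|\cS|}$ is $1$ if $\V(\x)=\emptyset$ and
$0$ otherwise. Thus
\[
  g_G=\sum_{\x\in\N^G}\ \sum_{\cS\subseteq\V(\x)}(-1)^{|\cS|}\,z^{\x(G)}.
\]
Sort the terms by $F=\cl(\bigcup\cS)$, which is a flat contained in $G$ by
Lemma~\ref{lem:flats}(a). All members of $\cS$ lie in $F$, so the condition
$\cS\subseteq\V(\x)$ involves only the coordinates of $\x$ in $F$. Each
coordinate in $G\setminus F$ ranges freely over $\N$ and contributes a factor
$1/(1-z)$. The terms belonging to $F$ therefore add up to
$c_F/(1-z)^{|G\setminus F|}$, and we obtain
\[
  g_G-c_G=R_G.
\]

Every term of $g_G$ has degree at most $k\psi(G)$, because its vector $\x$ does
not violate $G$. Now consider a term $(\x,\cS)$ of $c_G$, and let
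$U=\bigcup\cS$. Since $\cl(U)=G\ne\emptyset=\cl(\emptyset)$, the family $\cS$ is
nonempty. By Lemmas~\ref{lem:union} and~\ref{lem:flats}(a), the degree of the
term is
\[
  \x(G)\ge\x(U)>k\psi(U)=k\psi(G).
\]
So $g_G$ and $-c_G$ are the two parts of $R_G$ stated in \eqref{eq:split}.
\end{proof}

\begin{example}[Matroid on $K_4$]\label{ex:k4}
The flats of the graphical matroid $M(K_4)$ are $\emptyset$, six single edges,
three perfect matchings, four triangles, and $E$. Let $k=2$ and compute modulo
$z^7$. A single edge has $R_G=1/(1-z)$, so $c_G=-z^3/(1-z)$. A matching has
$R_G=(1-2z^3)/(1-z)^2$, so $c_G=z^6$. A triangle has $R_G=(1-3z^3)/(1-z)^3$, so
$c_G=-3z^5+2z^6$. Therefore
\begin{align*}
  g_E&=\left[\frac{1-6z^3}{(1-z)^6}+\frac{3z^6}{(1-z)^4}
        +\frac{4(-3z^5+2z^6)}{(1-z)^3}\right]_{\le6}\\
     &=1+6z+21z^2+50z^3+90z^4+114z^5+101z^6.
\end{align*}
We read off $i(\Po^\In(M(K_4)),2)=383$ and $i(\Po(M(K_4)),2)=101$. The second
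value agrees with the Ehrhart polynomial tabulated in \cite[Chapter~3]{Haw09}.
\end{example}

\subsection{Polynomial-time evaluation and interpolation}

The long sums in \eqref{eq:def} were needed only to prove the recursion. The
algorithm never forms them.

\begin{algorithm}[Ehrhart polynomials from the flats]\label{alg}\mbox{}

\noindent\textbf{Input:} Integers $n$ and $r$, and an oracle for $\psi$, where
$\psi(E)\le r$.

\noindent\textbf{Output:} The Ehrhart polynomial of $\Po(\psi)$ and, if $\psi$
is the rank function of a matroid $M$, that of $\Po(M)$.
\begin{enumerate}[1.]
\item List the distinct sets $\cl(B)$ with $|B|\le r$ by increasing size, and
  record their ranks.
\item For each $k=1,\dots,n+1$, put $D:=k\psi(E)$ and work modulo $z^{D+1}$.
  Set $g_\emptyset=c_\emptyset=1$. Compute $g_G$ and $c_G$ for the remaining
  sets $G$ in the list, in order, by \eqref{eq:R} and \eqref{eq:split}. Record
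  the counts \eqref{eq:count}.
\item Return the polynomials of degree at most $n$ that interpolate these counts.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flats}, Step~1 lists exactly the flats. Their number $L$ is at
most $(n+1)^r$, and for fixed $r$ the step takes polynomial time. In
\eqref{eq:R} and \eqref{eq:split}, coefficients of degree at most $D$ depend
only on coefficients of degree at most $D$. Since $\deg g_E\le D$,
Theorem~\ref{thm:rec} shows that Step~2 finds the exact counts. By Ehrhart's
theorem, Step~3 returns the Ehrhart polynomials. As $\Po^\In(M)=\Po(\varphi)$,
all three families of polytopes are covered.

Step~2 forms and adds at most $(n+1)L^2$ products of polynomials of degree at
most $(n+1)r$. The coefficients of the factors $(1-z)^{-m}$, where $m\le n$,
come from Pascal's triangle. It remains to bound the integers that occur. Let
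$\|R\|$ be the sum of the absolute values of the coefficients of $[R]_{\le D}$.
This quantity is subadditive and submultiplicative, and
$\|(1-z)^{-m}\|=\binom{m+D}{D}\le2^{n+D}$. Flats $F\subsetneq G$ satisfy
$\psi(F)<\psi(G)$, so induction on the rank, starting from $\|c_\emptyset\|=1$,
gives
\[
  \|g_G\|+\|c_G\|=\|R_G\|\le 2^{n+D}\sum_{F\subsetneq G}\|c_F\|
  \le\bigl(2^{n+D}L\bigr)^{\psi(G)}
\]
for every nonempty flat $G$. The same bound covers all intermediate sums and
products. Since $L\le2^n$, every integer has $O(r(n+D))$ bits. Step~3 is
Lagrange interpolation of such integers at the nodes $1,\dots,n+1$. Hence
Steps~2 and~3 take time polynomial in $n$, $r$, and $L$, which for fixed $r$ is
polynomial in $n$.
\end{proof}

\section{Matroids of Varying Rank}\label{sec:varying}

A flat $G$ of a matroid is \emph{cyclic} if $\varphi(G-i)=\varphi(G)$ for all
$i\in G$, or equivalently if it is a union of circuits. Mayhew
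\cite[Section~3]{May} proved that a matroid has no more cyclic flats than bases,
and that the cyclic flats and their ranks can be computed in polynomial time
from the list of bases. We show that the recursion can be confined to these
flats.

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Delete the elements of rank zero as before, and take $\psi=\varphi$. In
\eqref{eq:def}, let $\x$ range over $\{0,\dots,k\}^G$ instead of $\N^G$. This
does not change $g_G$, because a vector with $x_i>k$ violates $\{i\}$. A free
coordinate now contributes $1+z+\dots+z^k$. With this factor in place of
$1/(1-z)$, Theorem~\ref{thm:rec} holds by the same proof.

We claim that now $c_G=0$ unless $G$ is cyclic. Suppose that $c_G$ has a term
$(\x,\cS)$, put $U=\bigcup\cS$, and let $i\in G$. If $i\notin U$, then
$\varphi(G-i)\ge\varphi(U)=\varphi(G)$. Otherwise $i\in C$ for some $C\in\cS$.
Since $C$ is violated and $C-i$ is not,
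\[
  k\varphi(C-i)\ge\x(C-i)\ge\x(C)-k>k\bigl(\varphi(C)-1\bigr).
\]
Thus $\varphi(C-i)=\varphi(C)$, and so $i\in\cl(C-i)\subseteq\cl(G-i)$. In both
cases $\varphi(G-i)=\varphi(G)$, which proves the claim.

We may therefore replace the list in Step~1 of Algorithm~\ref{alg} by the cyclic
flats together with $E$. By Mayhew's result this list has length $L\le b+1$ and
can be found in polynomial time. The estimates for Steps~2 and~3 remain valid
with $r=n$, because $\|(1+z+\dots+z^k)^m\|\le\|(1-z)^{-m}\|$. The total time is
polynomial in $n$ and $b$.
\end{proof}

\begin{example}[Matroid on $K_4$]
The cyclic flats of $M(K_4)$ are $\emptyset$, the four triangles, and $E$. Let
$k=2$ and $q=1+z+z^2$. A triangle now has $c_G=-[q^3]_{>4}=-3z^5-z^6$, so
$g_E=[\,q^6-4(3z^5+z^6)q^3\,]_{\le6}$. The coefficient of $z^6$ is
$141-40=101$, as in Example~\ref{ex:k4}.
\end{example}

\end{document}
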